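\documentclass[a4paper,notitlepage,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{On the largest distance between quantum behaviors and the cut polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When each context contains at most two dichotomic measurements, the noncontextual set is a cut polytope and the
quantum set lies inside an elliptope. The contextuality of a behavior can then be measured by the factor $\Lambda$ by
which the polytope must be dilated to contain it, which is the inverse of the critical visibility under white noise.
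For quantum behaviors, $\Lambda$ is at most $\sqrt2$ on cycles and is bounded by a constant in bipartite Bell
scenarios. We show that it is unbounded in general and find its extremal values. In Hilbert space dimension $d\geq3$
the supremum is exactly $2d-1$. It is $(2+o(1))\ln k$ for compatibility graphs whose complement has Lov\'asz number at
most $k$, $(1+o(1))\ln n$ for $n$ measurements, and $(\frac1r+o(1))\ln n$ if odd cycles shorter than $2r+1$ are
forbidden. Thus quantum theory attains the elliptope bound over each of these classes of graphs, including its
leading constant. All lower bounds come from state-independent inequalities with two-point correlators only.
\end{abstract}
\maketitle

\section{Introduction}

The outcomes of quantum measurements cannot be regarded as values fixed in advance, independently of the compatible
measurements performed with them \cite{KS67}. Graph theory gives a precise language for this phenomenon, known as
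\emph{contextuality}: a scenario is encoded in a graph or hypergraph, and the behaviors allowed by classical and
quantum theory form convex sets attached to it \cite{AB11,CSW14}. Treating contextuality as a resource
\cite{Grudka14,ABM17} raises the question of how much of it quantum theory can supply.

Amaral and Terra Cunha \cite{AT17} proposed to quantify contextuality by the distance to the noncontextual set, and
examined in detail the scenarios with at most two dichotomic measurements per context. There the noncontextual set is
a \emph{cut polytope}. They proved that quantum correlations belong to the \emph{elliptope} of the compatibility graph,
and that the inclusion is strict for odd cycles and complete graphs. For the $n$-cycle, whose facets are known
\cite{AQBTC13}, they expressed the largest quantum value of the distance in terms of graph invariants. Their method
needs the facets of the polytope, which are out of reach for general graphs.

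The gap between the elliptope and the cut polytope is by now well understood. It is the \emph{Grothendieck constant}
of the graph, which is $O(\ln\vartheta(\overline G))$ and has order $\ln n$ for the complete graph
\cite{CW04,AMMN06}. Wu and Yang \cite{WY26} recently found the leading terms: $\ln n$ for $K_n$, and $2\ln k$ for the
supremum over graphs with $\vartheta(\overline G)\leq k$. These results give only upper bounds on contextuality, since
unit vectors need not come from observables that commute along the edges. On the complete graph, for instance, every
quantum behavior is noncontextual. For bipartite graphs Tsirelson's theorem does turn vectors into observables
\cite{Tsirelson87}, but then the gap is bounded by Grothendieck's constant $K_G<1.783$.

Large violations with two-point correlators have been obtained in other senses. Pitowsky \cite{Pitowsky08} reached a
violation of order $\ln n$ by requiring the hidden variables to reproduce perfect correlations between two parties. As
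he observes, the critical visibility of his correlators still cannot fall below $1/K_G$. Cabello \cite{Cabello16} gave
two-point inequalities with classical and quantum bounds $\alpha$ and $\vartheta$, whose ratio can be very large
\cite{ATC15}. Those expressions do not vanish on white noise, so their ratio does not measure resistance to it.
State-independent two-point inequalities appear in Refs.~\cite{YO12,Kleinmann12}, and operator assignments that
commute along edges are studied from the viewpoint of complexity in Ref.~\cite{MS24}. To our knowledge, it was not
known whether the resistance to white noise of quantum behaviors in these scenarios can grow without bound.

In this work we show that it can, and we determine the growth. We use the distance whose unit ball is the
noncontextual polytope itself. On cycles it is proportional to the distances computed in Ref.~\cite{AT17}, and in
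general it equals $\Lambda-1$ for contextual behaviors, where $1/\Lambda$ is the critical visibility. We find the exact
supremum of $\Lambda$ in every Hilbert space dimension (Thm.~\ref{teo:dim}) and its sharp asymptotics in terms of the
Lov\'asz number, the number of measurements and the odd girth (Thm.~\ref{teo:graph}). Together they give the order of
growth when the dimension and the number of measurements are both limited (Cor.~\ref{cor:joint}). The main new
ingredient is a pair of quantum constructions, one based on Gleason's theorem and the other on stabilizer bases.

\section{The Geometry of Dichotomic Pair Scenarios}

\subsection{Noncontextual behaviors and the cut polytope}

We consider finitely many measurements with outcomes $\pm1$, indexed by the vertices of a simple \emph{compatibility
graph} $G$. The contexts are the edges and the isolated vertices. The \emph{suspension} $\nabla G$ has one more vertex,
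denoted by $0$, adjacent to all the others. A nondisturbing behavior is determined by the vector
$x\in\mathbb{R}^{E(\nabla G)}$ with entries
\be x_{0u}=\langle M_u\rangle,\qquad x_{uv}=\langle M_uM_v\rangle. \ee
The origin is the \emph{uniform behavior}, or white noise, in which all outcomes are independent fair coins.

\begin{defi}
A behavior is \emph{noncontextual} if it belongs to the cut polytope
\be \mathcal{C}(G)=\mathrm{CUT}^{\pm1}(\nabla G)=\mathrm{conv}\left\{(\xi_u\xi_v)_{uv\in E(\nabla G)}\ \middle|\
\xi\in\{\pm1\}^{V(\nabla G)}\right\}. \ee
\end{defi}

This polytope has full dimension. The origin is the barycenter of its vertices, and hence an interior point.

\subsection{Quantum behaviors and the elliptope}

\begin{defi}
A \emph{dichotomic observable} is a Hermitian operator $A$ with $A^2=I$. A \emph{quantum realization} of $G$ consists
of a state $\rho$ and a dichotomic observable $A_u$ for each vertex, such that $[A_u,A_v]=0$ on every edge. With
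$A_0=I$, its behavior is $x_{uv}=\tr(\rho A_uA_v)$.
\end{defi}

This is the definition of Ref.~\cite{AT17}. It allows different measurements to be realized by the same operator, and
it allows the operators $\pm I$. We will use both freedoms.

The \emph{elliptope} $\mathcal{E}(\nabla G)$ is the set of vectors $(Y_{uv})_{uv\in E(\nabla G)}$, where $Y$ is a real
positive semidefinite matrix with unit diagonal. The choice $Y_{uv}=\mathrm{Re}\,\tr(\rho A_uA_v)$ shows that it
contains every quantum behavior \cite{AT17}.

\section{A Geometric Contextuality Quantifier}

\begin{defi}
The \emph{dilation factor} of $x$ is
\be \Lambda(x)=\min\left\{t\geq0\ \middle|\ x\in t\,\mathcal{C}(G)\right\}, \ee
and the \emph{intrinsic contextuality distance} of $x$ is
$\mathcal{D}_{\mathcal C}(x)=\min_{y\in\mathcal{C}(G)}\Lambda(x-y)$.
\end{defi}

This is the contextuality distance of Ref.~\cite{AT17}, with the $\ell_p$ ball replaced by $\mathcal{C}(G)$. Since this
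ball need not be symmetric, neither is the distance. Unlike the $\ell_p$ distances, it is the same whether behaviors
are described by probabilities or by correlators.

\begin{prop}
\label{prop:basic}
\begin{enumerate}
\item $\mathcal{D}_{\mathcal C}(x)=\max\{\Lambda(x)-1,0\}$;
\item $\mathcal{D}_{\mathcal C}$ is convex, continuous, and vanishes exactly on the noncontextual behaviors;
\item $\mathcal{D}_{\mathcal C}$ does not increase under affine operations that preserve noncontextuality and the
uniform behavior;
\item for $x\neq0$, $\Lambda(x)$ is the largest ratio between the value at $x$ and the noncontextual bound of a linear
expression,
\be \Lambda(x)=\max_{a\neq0}\ \frac{a\cdot x}{\max_{y\in\mathcal{C}(G)}a\cdot y}. \label{eq:dual}\ee
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 follows from $\mathcal{C}+t\,\mathcal{C}=(1+t)\,\mathcal{C}$. Items 2 and 4 hold for the gauge of any convex
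body with the origin in its interior. An operation $\mathcal T$ as in item 3 is linear in $x$, so
$x\in t\,\mathcal{C}$ implies $\mathcal{T}x\in t\,\mathcal{C}$.
\end{proof}

Mixing a contextual behavior $x$ with white noise gives $vx$, which is contextual exactly when $v>1/\Lambda(x)$. Thus
$1/\Lambda$ is the \emph{critical visibility}.

\subsection{The $n$-cycle}

For $G=C_n$, $n\geq4$, the nontrivial facets are $x(F)-x(C_n\setminus F)\leq n-2$, where $F$ is a set of edges whose
complement has odd size \cite{AQBTC13}. A contextual behavior therefore has
\be \mathcal{D}_{\mathcal C}(x)=\max_F\frac{x(F)-x(C_n\setminus F)-n+2}{n-2}, \ee
which is the expression of Ref.~\cite{AT17} up to a factor depending only on $n$ and the norm. The quantum value of
the left side of a facet inequality is at most $n\cos(\pi/n)$ \cite{AQBTC13}. Hence $\Lambda\leq\sqrt2$ on all cycles.

\subsection{Comparison with other quantifiers}

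The growth found below cannot be seen with entrywise distances or with the robustness, because known rounding arguments
bound both by constants. For $x\in\mathcal{E}(\nabla G)$, the vector $y_{uv}=\frac2\pi\arcsin x_{uv}$ is noncontextual
\cite{GW95}, and $\|x-y\|_\infty<0.211$. Moreover, $\mathcal{C}(G)$ is closed under entrywise products. Expanding
$x_{uv}=\sin(\pi y_{uv}/2)$ gives $x\in c_+\mathcal{C}-c_-\mathcal{C}$ with $c_\pm=(\sinh\frac\pi2\pm1)/2$, as in the
symmetric Grothendieck inequality \cite{FL20}. So a fraction $c_-/c_+<0.4$ of noncontextual noise, chosen according to
$x$, always removes contextuality. White noise behaves very differently.

\section{From Quadratic Forms to Noncontextuality Inequalities}

A noncontextuality inequality contains no squares of outcomes. It will be convenient to allow squares first and to
remove them afterwards.

\begin{defi}
A \emph{quadratic witness} in dimension $d$ consists of a finite family $(A_\omega)_{\omega\in\Omega}$ of dichotomic
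observables on $\mathbb{C}^d$ and a real symmetric form $q(f)=\sum_{\omega,\omega'}K_{\omega\omega'}f_\omega f_{\omega'}$
such that
\begin{enumerate}
\item $K_{\omega\omega'}=0$ unless $A_\omega$ and $A_{\omega'}$ commute;
\item $\sum_{\omega,\omega'}K_{\omega\omega'}A_\omega A_{\omega'}=Q\,I$ for some $Q>0$.
\end{enumerate}
Its \emph{classical value} and \emph{weight} are
\be c=\max_{f\in[-1,1]^\Omega}q(f),\qquad W=\sum_{\omega,\omega'}|K_{\omega\omega'}|. \ee
\end{defi}

Our witnesses are linear combinations of squares $(\sum_\omega\beta_\omega f_\omega)^2$, each involving pairwise
commuting observables. If $\sum_\omega\beta_\omega A_\omega=0$, we can subtract any positive multiple of the
corresponding square without changing $Q$. This penalizes the classical assignments that do not respect the relation.
Penalties of this kind are used for vector relaxations in Refs.~\cite{ABHKS05,KO09,WY26}. The additional difficulty
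here is that every relation must lie inside a commuting set.

For a regular graph $F$ of positive degree on $N$ vertices, let $T_F$ be its adjacency matrix divided by the degree,
and let $\lambda(F)=\|T_F-J/N\|$, where $J$ is the all-ones matrix. The next lemma adapts to commuting observables an
expander argument of Alon and Berger \cite{AB08}; see also Ref.~\cite{WY26}.

\begin{lem}
\label{lem:lift}
Given a quadratic witness in dimension $d$ and a regular graph $F$ on $N$ vertices, there is a graph $G$ on $|\Omega|N$
vertices with a homomorphism to $F$, and a noncontextuality inequality
\be S(x)=\sum_{e\in E(G)}a_ex_e\leq c+\lambda(F)W, \ee
such that a fixed choice of observables on $\mathbb{C}^d$ gives $S=Q$ for every state. The resulting behaviors satisfy
$\Lambda(x)\geq Q/(c+\lambda(F)W)$.
\end{lem}

\begin{proof}
Let $V(G)=\Omega\times V(F)$, and join $(\omega,u)$ to $(\omega',u')$ when $K_{\omega\omega'}\neq0$ and $uu'\in E(F)$.
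The second coordinate is a homomorphism to $F$, and $G$ has no loops because $F$ has none. Define
\be S(x)=\frac1N\sum_{\omega,\omega'}\sum_{u,u'}K_{\omega\omega'}\,(T_F)_{uu'}\,x_{(\omega,u)(\omega',u')}. \ee
Assigning $A_\omega$ to every vertex $(\omega,u)$ gives a quantum realization. Since the entries of $T_F$ add up to
$N$, it has $S=Q$ in every state.

For a deterministic assignment, let $\xi_\omega\in\{\pm1\}^N$ list the signs at the vertices $(\omega,u)$, and let
$f_\omega\in[-1,1]$ be their average. Then
\be \left|\frac1N\xi_\omega^TT_F\,\xi_{\omega'}-f_\omega f_{\omega'}\right|
=\frac1N\left|\xi_\omega^T(T_F-J/N)\,\xi_{\omega'}\right|\leq\lambda(F), \ee
so $S\leq q(f)+\lambda(F)W$. The last claim follows from Eq.~\eqref{eq:dual}.
\end{proof}

The homomorphism implies that $\chi(G)\leq\chi(F)$ and that the shortest odd cycle of $G$ is at least as long as that of
$F$. Suitable graphs $F$ were constructed by Alon \cite{Alon94} and by Alon and Kahale \cite{AK98}.

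\begin{lem}
\label{lem:template}
For each $r\geq1$ there is $C_r$ such that, for every $\lambda_0\in(0,1]$, some regular graph $F$ has no odd cycle
shorter than $2r+1$, satisfies $\lambda(F)\leq\lambda_0$, and has at most $C_r\lambda_0^{-(2r-1)}$ vertices.
\end{lem}

The construction is recalled in Appendix~\ref{app:template}.

\section{Maximal Contextuality in Dimension $d$}

A qubit gives no contextuality in these scenarios. Two commuting qubit observables are equal up to sign unless one of
them is $\pm I$, so independent values for the different pairs $\{\pm A\}$ reproduce the behavior. In all higher
dimensions we have the following exact result.

\begin{teo}
\label{teo:dim}
Let $d\geq3$.
\begin{enumerate}
\item For every graph $G$, every behavior realized on $\mathbb{C}^d$ satisfies $\Lambda(x)\leq2d-1$.
\item For every $\delta>0$ there are a triangle-free graph $G$, an inequality $\sum_{e\in E(G)}a_ex_e\leq1+\delta$ valid
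for all noncontextual behaviors, and observables on $\mathbb{C}^d$ that give the value $2d-1$ in every state.
\end{enumerate}
Hence the supremum of $\mathcal{D}_{\mathcal C}$ in dimension $d$ is $2(d-1)$, and the infimum of the critical
visibility is $1/(2d-1)$.
\end{teo}

The proof can be found in Appendix~\ref{app:dim}. It shows that $G$ can have arbitrarily large odd girth, and that on
a real Hilbert space the value $2d-1$ is replaced by $d$.

A single qutrit therefore violates two-point inequalities by factors approaching $5$, while no bipartite correlation
Bell inequality is violated by a factor above $K_G$ in any dimension. Contextuality has been used before to bound the
dimension \cite{Guhne14}. Thm.~\ref{teo:dim} gives the bound $d\geq(\Lambda+1)/2$, and shows that every dimension
$d\geq3$ is separated from the previous one by a state-independent two-point inequality.

\section{Connection to Graph Invariants}

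The proof of Thm.~\ref{teo:dim} uses compactness and gives no control on the size of the scenario. Stabilizer bases
provide a quantitative substitute.

\begin{prop}
\label{prop:stab}
For each $\gamma\in(0,1]$ there is $C_\gamma$ such that, for all sufficiently large $t$, there is a quadratic witness
in dimension at most $2C_\gamma\ln t$ with
\be Q=1,\qquad c\leq\frac{(1+\gamma)^4}{2\ln t},\qquad |\Omega|\leq t^{1+o(1)},\qquad W\leq t^{1+o(1)}. \ee
Here $o(1)$ refers to $t\to\infty$ with $\gamma$ fixed.
\end{prop}

See Appendix~\ref{app:stab} for the proof. To state its consequences, recall that the Lov\'asz number
$\vartheta(\overline G)$ of a graph with an edge is the least $\theta$ for which there are unit vectors with inner
product $-1/(\theta-1)$ on all edges of $G$. It satisfies $\vartheta(\overline G)\leq\chi(G)$ \cite{KMS98}.

\begin{defi}
$\Lambda_\vartheta(k)$ is the supremum of $\Lambda$ over the quantum behaviors of all graphs with
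$\vartheta(\overline G)\leq k$. For $r\geq1$, $\Lambda_r(n)$ is the supremum over the quantum behaviors of all graphs
with at most $n$ vertices and no odd cycle shorter than $2r+1$.
\end{defi}

The case $r=1$ includes all graphs, and $r=2$ gives the triangle-free ones, in which no three measurements are
pairwise joined by contexts.

\begin{teo}
\label{teo:graph}
\begin{enumerate}
\item $\Lambda_\vartheta(k)=(2+o(1))\ln k$ as the integer $k$ tends to infinity;
\item $\Lambda_r(n)=\left(\frac1r+o(1)\right)\ln n$ as $n\to\infty$, for each fixed $r\geq1$;
\item both formulas remain valid when the quantum set is replaced by $\mathcal{E}(\nabla G)$;
\item for each $\epsilon>0$, a fraction $1-\epsilon$ of these asymptotic values is attained by state-independent
inequalities with two-point correlators only, in dimension $O_\epsilon(\ln k)$ and $O_\epsilon(\ln n)$ respectively. In
item 1 the graph can be taken $k$-colorable and triangle-free.
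\end{enumerate}
\end{teo}

This result is proven in Appendix~\ref{app:graph}. For the elliptope, item 1 and the case $r=1$ of item 2 are due to Wu
and Yang \cite{WY26}. Our contribution is that quantum behaviors reach these values, together with the cases $r\geq2$.
The inclusion of the quantum set in the elliptope, although strict for many graphs, is thus asymptotically tight over
each of these classes.

If one gives up state independence and the bound on the dimension, the repeated operators can be avoided. Every graph
has a realization $(B_u)$ in which two observables commute exactly when their vertices are adjacent \cite{HFR14}. The
observables $A_u\oplus B_u$, with the state supported on the first summand, have the same property and give the
original behavior. A further diagonal summand makes them distinct and different from $\pm I$.

The two theorems also settle the case in which both resources are limited.

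\begin{cor}
\label{cor:joint}
For $n,d\geq2$, the supremum of $\Lambda$ over quantum behaviors with at most $n$ measurements in dimension at most $d$
is $\Theta(\min\{d,\ln n\})$, with absolute constants. The same holds for triangle-free graphs.
\end{cor}

\begin{proof}
The upper bound follows from the two theorems. For the lower bound, Thm.~\ref{teo:graph} with $r=2$ and
$\epsilon=\frac12$ gives constants $C,n_0$ with the following property. For every $n'\geq n_0$, some triangle-free
scenario with at most $n'$ measurements has $\Lambda\geq\frac14\ln n'$ in dimension at most $C\ln n'$. Take
$n'=\min\{n,\lfloor\exp(d/C)\rfloor\}$. If $n'<n_0$, then $\min\{d,\ln n\}$ is bounded by a constant, and it suffices to
use a deterministic behavior, which has $\Lambda=1$.
\end{proof}

\section{Conclusion}

The extremal distance from quantum behaviors to the cut polytope can be found without knowing the facets of the
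polytope. For the intrinsic distance it is $2(d-1)$ in dimension $d\geq3$, and it grows logarithmically with the
Lov\'asz number and with the number of measurements, with the same leading constants as for the elliptope. Two
dichotomic measurements per context are thus enough for contextuality that survives any fixed fraction of white noise
below one, which is impossible in bipartite Bell scenarios with binary outcomes.

These results concern suprema over classes of scenarios. They do not describe the quantum set of a given graph, and the
scenarios we construct are large. We do not know how many measurements a qutrit needs to come within $\delta$ of the
value $5$, nor the exact maxima of the $\ell_p$ distances in a fixed dimension.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:template}}
\label{app:template}

For $r=1$ take a complete graph, for which $\lambda(K_N)=1/(N-1)$. For $r\geq2$ we follow Refs.~\cite{Alon94,AK98}. Put
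$g=2r-1$, let $\mathbb F$ be the field with $2^\nu$ elements, and let $\mathrm{tr}:\mathbb{F}\to\mathbb{F}_2$ be its
trace. We need two facts from coding theory \cite{MS77}:
\begin{enumerate}
\item any set of at most $2g$ of the vectors $h(w)=(w,w^3,\ldots,w^{2g-1})\in\mathbb{F}^g$, $w\neq0$, is linearly
independent over $\mathbb{F}_2$ (the BCH bound);
\item $\left|\sum_{w\in\mathbb F}(-1)^{\mathrm{tr}\,p(w)}\right|\leq(D-1)2^{\nu/2}$ for every polynomial $p$ of odd
degree $D$ (the Weil--Carlitz--Uchiyama bound).
\end{enumerate}

Let $U_i=\{w\neq0\mid\mathrm{tr}\,w^{2g+1}=i\}$ for $i=0,1$. Let $F$ be the Cayley graph of $\mathbb{F}^g$ with
generators $h(w_0)+h(w_1)$, $w_i\in U_i$, which are distinct and nonzero by the first fact. A closed walk of odd length
at most $g$ would give a vanishing sum of at most $2g$ vectors $h(w)$ in which some $w\in U_0$ occurs an odd number of
times. The first fact excludes this.

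Each nontrivial character of $\mathbb{F}^g$ takes the value $(-1)^{\mathrm{tr}\,p(w)}$ at $h(w)$, for a nonzero
polynomial $p$ with odd exponents at most $2g-1$. The corresponding adjacency eigenvalue is the product of the two sums
\be \sum_{w\in U_i}(-1)^{\mathrm{tr}\,p(w)}=\frac12\sum_{w\neq0}\left[(-1)^{\mathrm{tr}\,p(w)}
+(-1)^i(-1)^{\mathrm{tr}(p(w)+w^{2g+1})}\right]. \ee
By the second fact each sum is $O_g(2^{\nu/2})$, and $|U_i|=2^{\nu-1}+O_g(2^{\nu/2})$. For large $\nu$ we get
$\lambda(F)=O_g(2^{-\nu})$ with $2^{g\nu}$ vertices. It remains to choose $\nu=\log_2(1/\lambda_0)+O_g(1)$. \hfill\qed

\subsection{Proof of Theorem \ref{teo:dim}}
\label{app:dim}

\subsubsection{The upper bound}

By convexity we may assume that the state is a unit vector $\psi$. The unit vectors $\psi_u=A_u\psi$,
$u\in V(\nabla G)$, lie in the real vector space
\be \left\{\varphi\in\mathbb{C}^d\ \middle|\ \mathrm{Im}\langle\psi|\varphi\rangle=0\right\}, \ee
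of dimension $2d-1$. Let $e_1,\ldots,e_{2d-1}$ be an orthonormal basis of this space for the inner product
$\mathrm{Re}\langle\cdot|\cdot\rangle$. Choose $j$ uniformly and, given $j$, choose independent signs $\xi_u$ with means
$\mathrm{Re}\langle e_j|\psi_u\rangle\in[-1,1]$. On every edge of $\nabla G$,
\be \E[\xi_u\xi_v]=\frac{\mathrm{Re}\langle\psi_u|\psi_v\rangle}{2d-1}=\frac{x_{uv}}{2d-1}. \ee
Hence $x\in(2d-1)\,\mathcal{C}(G)$.

\subsubsection{Assignments that respect all commuting relations}

Let $\mathcal A$ be the set of all dichotomic observables on $\mathbb{C}^d$. A \emph{relation} is a functional
$R(f)=\sum_i\beta_if(A_i)$ on $[-1,1]^{\mathcal A}$, where the sum is finite, the $A_i$ commute pairwise, and
$\sum_i\beta_iA_i=0$.

Suppose that all relations vanish at $f$. For a unit vector $\varphi$ put
\be p(\varphi)=\tfrac12\left[f(I)-f(I-2\ket\varphi\!\bra\varphi)\right]\in[-1,1]. \ee
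Any $A\in\mathcal A$ has the form $A=\sum_js_j\ket{\varphi_j}\!\bra{\varphi_j}$, with an orthonormal basis
$(\varphi_j)$ and signs $s_j$. Writing each projector as $\frac12[I-(I-2\ket{\varphi_j}\!\bra{\varphi_j})]$ turns this
identity into a relation, so
\be f(A)=\sum_js_j\,p(\varphi_j). \label{eq:frame}\ee
Taking $A=I$ shows that $\sum_jp(\varphi_j)$ is the same for all orthonormal bases.

Gleason's theorem \cite{Gleason57} states that, for $d\geq3$, a nonnegative function on unit vectors with the same sum
over all orthonormal bases is the quadratic form of a Hermitian operator. Applying it to $p+1$ gives a Hermitian $X$
with $p(\varphi)=\bra\varphi X\ket\varphi$. By Eq.~\eqref{eq:frame},
\be f(A)=\tr(XA)\quad\text{for all }A\in\mathcal A. \label{eq:linear}\ee
Choosing $A$ to be the sign of $X$, equal to $I$ on its kernel, yields $\|X\|_1\leq1$.

\subsubsection{A form with quantum value $2d-1$}

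Let $B_1,\ldots,B_{d^2}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian matrices, so that
$\sum_iB_i^2=d\,I$. By the spectral theorem, each $B_i$ is a finite real combination $\sum_j\beta_{ij}A_{ij}$ of
commuting elements of $\mathcal A$. Define
\be q_0(f)=2\sum_i\Big(\sum_j\beta_{ij}f(A_{ij})\Big)^2-f(I)^2. \ee
Substituting the observables for the variables gives $2\sum_iB_i^2-I=(2d-1)I$.

Now suppose that all relations vanish at $f$, and let $\mu_+$ and $\mu_-$ be the traces of the positive and negative
parts of $X$. Then
\begin{eqnarray}
q_0(f)&=&2\,\tr X^2-(\tr X)^2 \label{eq:q1}\\
&\leq&2(\mu_+^2+\mu_-^2)-(\mu_+-\mu_-)^2 \label{eq:q2}\\
&=&(\mu_++\mu_-)^2\ \leq\ 1. \label{eq:q3}
\end{eqnarray}
Eq.~\eqref{eq:q1} uses Eq.~\eqref{eq:linear}, Eq.~\eqref{eq:q2} uses $\tr Z^2\leq(\tr Z)^2$ for $Z\succeq0$, and
Eq.~\eqref{eq:q3} uses $\|X\|_1\leq1$.

\subsubsection{Reduction to finitely many relations}

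We use a compactness argument in the spirit of Pitowsky's finite version of Gleason's theorem \cite{Pitowsky98}. The
space $[-1,1]^{\mathcal A}$ is compact in the product topology, and $q_0$ and the relations are continuous. By
Eq.~\eqref{eq:q3}, the closed sets
\be \left\{f\ \middle|\ q_0(f)\geq1+\delta/2,\ |R(f)|\leq\eta\right\}, \ee
indexed by all relations $R$ and all $\eta>0$, have empty intersection. Finitely many of them already have empty
intersection. So there are relations $R_1,\ldots,R_l$ and $\eta>0$ such that $q_0(f)<1+\delta/2$ whenever all
$|R_i(f)|\leq\eta$. Put
\be q(f)=q_0(f)-\frac{\max|q_0|}{\eta^2}\sum_{i=1}^lR_i(f)^2. \ee
If some $|R_i(f)|>\eta$, then $q(f)\leq0$. Otherwise $q(f)\leq q_0(f)<1+\delta/2$. Only finitely many observables
occur in $q$, so it is a quadratic witness with $Q=2d-1$ and $c\leq1+\delta/2$. Item 2 follows from
Lemma~\ref{lem:lift}, with a graph $F$ from Lemma~\ref{lem:template} for any $r\geq2$ and $\lambda(F)\leq\delta/(2W)$.

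On $\mathbb{R}^d$ the vectors $\psi_u$ span at most $d$ dimensions, Gleason's theorem still applies, and a basis of the
symmetric matrices has $\sum_iB_i^2=\frac{d+1}2I$. Both bounds then become $d$. \hfill\qed

\subsection{Proof of Proposition \ref{prop:stab}}
\label{app:stab}

Let $d=2^m$, $m\geq3$, and let $\mathcal P$ be the set of the $d^2$ Hermitian Pauli strings. Up to phases they form the
symplectic space $\mathbb{F}_2^{2m}$. We write $PP'=\varepsilon(P,P')P'P$. The matrix
$(\varepsilon(P,P'))_{P,P'}$ is a Hadamard matrix of order $d^2$, so its operator norm is $d$.

Let $\mathcal L$ be the set of maximal commuting subsets of $\mathcal P$. Each $L\in\mathcal L$ has $d$ elements and a
common eigenbasis $\varphi_{L,1},\ldots,\varphi_{L,d}$, in which the strings outside $L$ have zero diagonal. The
standard count of Lagrangian subspaces gives $|\mathcal L|=\prod_{j=1}^m(2^j+1)\leq(2d)^m$. The same count in the
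symplectic quotient shows that a commuting set of rank $i$ over $\mathbb{F}_2$ lies in a uniformly random $L$ with
probability $p_i=\prod_{j=m-i+1}^m(2^j+1)^{-1}$. In particular,
\be p_1=\frac1{d+1},\qquad p_2\leq\frac2{d^2},\qquad p_3\leq\frac8{d^3}. \ee

For $b\in[-1,1]^{\mathcal P}$ define
\be X_b=\frac1d\sum_Pb_PP,\qquad \tau(b)^2=\frac1{d^2}\sum_Pb_P^2,\qquad
\alpha_{L,j}=\bra{\varphi_{L,j}}X_b\ket{\varphi_{L,j}}. \ee
The operator $X_b$ need not be positive. We will show that, if $\tau(b)$ is not too small, then $\tr(X_bA)$ exceeds one
for some dichotomic $A$ in a short list fixed in advance.

\subsubsection{Moments in a random stabilizer basis}

Fourth moments of stabilizer states were computed in Ref.~\cite{ZKGG16}. We give a direct proof of the estimate we
need.

\begin{lem}
\label{lem:moments}
If $\tau=\tau(b)$ satisfies $d\tau^2\geq1$, then for uniform $L\in\mathcal L$,
\be \E\sum_j\alpha_{L,j}^2\geq\frac d{d+1}\tau^2,\qquad \E\sum_j\alpha_{L,j}^4\leq\frac{128\,\tau^4}d. \ee
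\end{lem}

\begin{proof}
The numbers $d\,\alpha_{L,j}$ are the eigenvalues of $\sum_{P\in L}b_PP$. Hence
$\sum_j\alpha_{L,j}^2=\frac1d\sum_{P\in L}b_P^2$. Every string lies in $L$ with probability at least $p_1$, which gives
the first bound.

For the second, choose $j$ uniformly and write $d\,\alpha_{L,j}=b_I+Z$. Let $\tilde b$ be $b$ with the entry $b_I$ set to
zero, and put $\sigma=\sum_P\tilde b_P^2\leq d^2\tau^2$. For a quadruple $\mathbf P=(P_1,P_2,P_3,P_4)$ let
\be \mu(\mathbf P)=\frac1d\tr(P_1P_2P_3P_4)\,\tilde b_{P_1}\tilde b_{P_2}\tilde b_{P_3}\tilde b_{P_4}. \ee
Then $\E Z^4=\sum p_{\mathrm{rank}(\mathbf P)}\,\mu(\mathbf P)$, where the sum runs over pairwise commuting quadruples.

A nonzero term has $P_i\neq I$ and $P_1P_2P_3P_4\propto I$, so its rank is at most three. If its rank is at most two,
the quadruple consists of two equal pairs, and $\mu(\mathbf P)\geq0$. The terms of rank one add up to
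$\sum_P\tilde b_P^4\leq\sigma$, and those of rank two to at most $3\sigma^2$. Therefore
\be \E Z^4\leq p_1\sigma+3p_2\sigma^2+p_3\Sigma,\qquad \Sigma=\sum_{\mathbf P\text{ commuting}}\mu(\mathbf P).
\label{eq:Z4}\ee

We claim that $\Sigma\leq d\sigma^2$. When $\mu(\mathbf P)\neq0$, the quadruple commutes if and only if its first three
entries do. Writing $\varepsilon_{ij}=\varepsilon(P_i,P_j)$, we get
\be \Sigma=\frac18\sum_{\mathbf P\in\mathcal P^4}(1+\varepsilon_{12})(1+\varepsilon_{13})(1+\varepsilon_{23})\,
\mu(\mathbf P). \ee
Expanding the product gives eight sums. The six factors
\be 1,\quad\varepsilon_{12},\quad\varepsilon_{23},\quad\varepsilon_{12}\varepsilon_{13},\quad
\varepsilon_{13}\varepsilon_{23},\quad\varepsilon_{12}\varepsilon_{13}\varepsilon_{23} \ee
are the signs produced by reordering $P_1P_2P_3$. Each of the corresponding sums equals $\frac1d\tr B^4$, where
$B=\sum_P\tilde b_PP$. This is at most $\frac1d(\tr B^2)^2=d\sigma^2$.

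The remaining factors are $\varepsilon_{13}$ and $\varepsilon_{12}\varepsilon_{23}$. Group the nonzero terms by the
string $R$ for which $P_1P_2=\zeta R$ and $P_3P_4=\zeta'R$, with phases $\zeta,\zeta'$. The normalized trace is then
$\zeta\zeta'$. For fixed $R$, the sum with factor $\varepsilon_{13}$ has the form
\be \sum_{P_1,P_3}y(P_1)\,\varepsilon(P_1,P_3)\,y'(P_3),\qquad |y(P)|=|y'(P)|=|\tilde b_P\tilde b_{PR}|, \ee
where $PR$ is taken up to phase. Its modulus is at most $d\sum_P\tilde b_P^2\tilde b_{PR}^2$, and summing over $R$ gives
$d\sigma^2$. For the factor $\varepsilon_{12}\varepsilon_{23}$, index the first pair by $P_2$ and absorb
$\varepsilon_{12}$ into $y$. The same bound follows, which proves the claim.

Eq.~\eqref{eq:Z4} now gives $\E Z^4\leq\sigma/d+14(\sigma/d)^2\leq15(d\tau^2)^2$. Finally,
\be \E\sum_j\alpha_{L,j}^4=\frac{\E(b_I+Z)^4}{d^3}\leq\frac{8(1+\E Z^4)}{d^3}\leq\frac{128\,\tau^4}d. \qedhere\ee
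\end{proof}

\subsubsection{Large values on signed stabilizer bases}

We use Kolmogorov's converse exponential inequality \cite[Lemma 8.1]{LT91}. For each $\gamma>0$ there are $c_1>0$ and
$c_2\in(0,1]$ with the following property. If the $s_j$ are independent uniform signs, $|\alpha_j|\leq\theta$ and
$v^2=\sum_j\alpha_j^2>0$, then
\be \Pr\Big[\sum_js_j\alpha_j>u\Big]\geq\exp\left(-\frac{(1+\gamma)u^2}{2v^2}\right)
\quad\text{whenever}\quad u\geq c_1v,\ \ u\theta\leq c_2v^2. \label{eq:kolm}\ee

Fix $\gamma\in(0,1]$ and put
\be \tau_0^2=\frac{(1+\gamma)^4}{2\ln t},\qquad \theta=\frac{c_2\tau_0^2}4. \ee
Let $d$ be the least power of two with $d\geq C_\gamma\ln t$, so that $d\tau_0^2\geq C_\gamma/2$. Take $C_\gamma$ and
then $t$ large enough that $d\tau_0^2\geq1$, $\tau_0\leq1$ and
\be 1-\frac1{d+1}-\frac{2048}{c_2^2\,d\tau_0^2}\geq\frac1{1+\gamma}. \label{eq:choice}\ee

\begin{lem}
\label{lem:tail}
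For all sufficiently large $t$, if $\tau(b)\geq\tau_0$, then some $L\in\mathcal L$ satisfies
\be \Pr\Big[\sum_js_j\alpha_{L,j}>1+\gamma\Big]\geq\frac1{2t}. \ee
\end{lem}

\begin{proof}
Multiplying $b$ by a number in $(0,1]$ can only shrink this event, so we may assume $\tau(b)=\tau_0$. The entries with
$|\alpha_{L,j}|>\theta$ contribute at most $\theta^{-2}\sum_j\alpha_{L,j}^4$ to the sum of squares. By
Lemma~\ref{lem:moments} and Eq.~\eqref{eq:choice}, there is an $L$ with
\be \sum_{j:\,|\alpha_{L,j}|\leq\theta}\alpha_{L,j}^2\geq\frac{\tau_0^2}{1+\gamma}. \ee
Add these indices one at a time until this threshold is reached. We obtain a set $\mathcal J$ whose sum of squares
$v^2$ satisfies $\tau_0^2/(1+\gamma)\leq v^2\leq\tau_0^2+\theta^2\leq2\tau_0^2$.

With $u=1+\gamma$ we have $u\theta\leq c_2\tau_0^2/2\leq c_2v^2$, and $u\geq c_1v$ for large $t$. By
Eq.~\eqref{eq:kolm}, the sum over $\mathcal J$ exceeds $u$ with probability at least
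$\exp(-(1+\gamma)^4/(2\tau_0^2))=1/t$. The rest of the sum is independent and symmetric, so it is nonnegative with
probability at least $\frac12$.
\end{proof}

There are at most $2^{d^2+1}$ subsets of $\{\pm1\}^d$ of the form $\{s\mid\sum_js_j\alpha_j>u\}$ \cite{Cover65}. A list
of $\lceil2t(d^2+1)\rceil$ independent uniform sign vectors misses a given set of density at least $1/(2t)$ with
probability at most $\exp(-d^2-1)$. By the union bound, there is a set $\mathcal S$ of at most this many sign vectors
that meets every such halfspace of density at least $1/(2t)$.

For $(L,s)\in\mathcal L\times\mathcal S$ define the dichotomic observable
\be A_{L,s}=\sum_js_j\ket{\varphi_{L,j}}\!\bra{\varphi_{L,j}}=\sum_{P\in L}\beta_P^{L,s}P. \label{eq:ALs}\ee
Since $A_{L,s}^2=I$, the coefficients satisfy $\sum_P(\beta_P^{L,s})^2=1$. Moreover,
$\sum_{P\in L}\beta_P^{L,s}b_P=\tr(X_bA_{L,s})=\sum_js_j\alpha_{L,j}$. Lemma~\ref{lem:tail} and the choice of
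$\mathcal S$ therefore give
\be \tau(b)\geq\tau_0\quad\Longrightarrow\quad\sum_{P\in L}\beta_P^{L,s}b_P>1+\gamma\ \text{ for some }
(L,s)\in\mathcal L\times\mathcal S. \label{eq:hit}\ee

\subsubsection{The witness}

Let $\Omega$ be the disjoint union of $\mathcal P$ and $\mathcal L\times\mathcal S$, with observables $P$ and
$A_{L,s}$, and put
\be q(f)=\frac1{d^2}\sum_Pf_P^2-\frac1{\gamma^2}\sum_{L,s}\Big(f_{L,s}-\sum_{P\in L}\beta_P^{L,s}f_P\Big)^2. \ee
Each square involves only commuting observables. After substituting the observables, the first term is $I$ and the
second vanishes by Eq.~\eqref{eq:ALs}. Thus $Q=1$.

Let $f\in[-1,1]^\Omega$ and let $b$ be its restriction to $\mathcal P$. If $\tau(b)<\tau_0$, then $q(f)<\tau_0^2$. If
$\tau(b)\geq\tau_0$, then by Eq.~\eqref{eq:hit} one of the squares in the second term exceeds $\gamma^2$, so
$q(f)<\tau(b)^2-1\leq0$. Hence $c\leq\tau_0^2$.

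Finally, $d=O_\gamma(\ln t)$ gives $|\mathcal L|\leq(2d)^m=t^{o(1)}$ and $|\mathcal S|=t^{1+o(1)}$. Since
$\sum_P|\beta_P^{L,s}|\leq\sqrt d$,
\be |\Omega|=d^2+|\mathcal L||\mathcal S|\leq t^{1+o(1)},\qquad
W\leq1+\gamma^{-2}|\mathcal L||\mathcal S|(1+\sqrt d)^2\leq t^{1+o(1)}. \ee
\hfill\qed

\subsection{Proof of Theorem \ref{teo:graph}}
\label{app:graph}

We prove the lower bounds for quantum behaviors and the upper bounds for the elliptope. Since the first set is
contained in the second, all four items follow.

\subsubsection{The lower bounds}

Fix $\gamma\in(0,1)$. For item 1, use Prop.~\ref{prop:stab} with $t=k^{1-\gamma}$. Let $F'$ be a triangle-free graph
from Lemma~\ref{lem:template} with $\lambda(F')\leq1/(k-1)$, and let $F$ be the categorical product $K_k\times F'$. It is
$k$-colorable and triangle-free. Since $T_F=T_{K_k}\otimes T_{F'}$, we have $\lambda(F)\leq1/(k-1)$, and so
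$\lambda(F)W\leq k^{-\gamma+o(1)}$. Lemma~\ref{lem:lift} gives a $k$-colorable triangle-free graph $G$ with
\be \Lambda(x)\geq(1-o(1))\frac{1-\gamma}{(1+\gamma)^4}\,2\ln k. \ee

For item 2, take $t=n^{(1-\gamma)/(2r)}$ and apply Lemma~\ref{lem:template} with $\lambda_0=1/(W\ln^2t)$. The graph $G$
of Lemma~\ref{lem:lift} has no odd cycle shorter than $2r+1$. Its number of vertices is at most
\be |\Omega|\,C_r(W\ln^2t)^{2r-1}\leq t^{2r+o(1)}\leq n \ee
for large $n$. Since $\lambda(F)W\leq1/\ln^2t$,
\be \Lambda(x)\geq(1-o(1))\frac{1-\gamma}{(1+\gamma)^4}\,\frac{\ln n}r. \ee
In both cases the inequality is state independent, contains only two-point correlators, and is realized in dimension at
most $2C_\gamma\ln t$. As $\gamma$ is arbitrarily small, this proves the lower bounds and item 4.

\subsubsection{The upper bounds}

We use Gaussian truncation, as in Refs.~\cite{CW04,AMMN06,WY26}, and control the error by a trace argument of the kind
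used for $\vartheta$ in Ref.~\cite{AK98}. Put $\kappa=k$ in item 1 and $\kappa=n^{1/(2r)}$ in item 2. We must show that
$\Lambda\leq(2+o(1))\ln\kappa$ on $\mathcal{E}(\nabla G)$.

Let $a\neq0$ be a real symmetric matrix with zero diagonal, supported on the edges of $\nabla G$. Normalize it so that
the maximum of $\tr(aY)$ over $Y\succeq0$ with unit diagonal is one, and let $Y$ attain it. By Eq.~\eqref{eq:dual} it
suffices to find signs $\xi$ with $\xi^Ta\xi\geq1/((2+o(1))\ln\kappa)$. By semidefinite duality there is a diagonal
matrix $D=\mathrm{diag}(w)$ such that
\be M=D-a\succeq0,\qquad\sum_uw_u=1,\qquad\tr(MY)=0. \ee
Note that $w_u=M_{uu}\geq0$, and that row $u$ of $M$ and of $a$ vanishes if $w_u=0$.

We first claim that
\be y^TMy\leq2\kappa\sum_uw_uy_u^2 \label{eq:local}\ee
for every $y$ supported on $V(G)$, provided, in item 2, that its support has at most $\kappa^{2r-1}$ elements.

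In item 1, restrict all matrices to $V(G)$. There is nothing to prove if $G$ has no edges. Otherwise let
$\theta=\vartheta(\overline G)$, and take the entrywise product of $M$ with the Gram matrix of the vectors defining
$\theta$. This gives $D+a/(\theta-1)\succeq0$, hence $M\preceq\theta D\preceq kD$.

In item 2, let $H$ be the restriction of $D^{-1/2}aD^{-1/2}$ to the vertices in the support of $y$ with $w_u>0$. Its
eigenvalues are at most one. A closed walk of length $2r-1$ would contain an odd cycle shorter than $2r+1$, so
$\tr H^{2r-1}=0$. The absolute value of any negative eigenvalue, raised to the power $2r-1$, is therefore at most the
size of the support. Hence $H\succeq-\kappa I$ and $I-H\preceq2\kappa I$, which proves the claim.

Now put
\be \eta=\frac1{\ln\kappa},\qquad\delta=\frac{\eta^2}\kappa,\qquad T^2=2\ln\frac1\delta=(2+o(1))\ln\kappa. \ee
Let $g$ be a centered Gaussian vector with covariance $Y$. Since $\tr(MY)=0$, we have $Mg=0$ almost surely. Let $z_u$ be
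the point of $[-T,T]$ nearest to $g_u$, and let $y=g-z$. Then
\be z^Taz=\sum_uw_uz_u^2-y^TMy. \label{eq:round}\ee
The standard normal density satisfies $\phi(T+s)\leq\delta\,\phi(s)$ for $s\geq0$. Consequently
$\Pr[y_u\neq0]\leq\delta$ and $\E y_u^2\leq\delta$.

Let $\mathcal G$ be the event that $\sum_uw_uy_u^2\leq\delta/\eta$ and, in item 2, that $y$ is nonzero on at most
$n\delta/\eta$ vertices of $G$. The last number is at most $\kappa^{2r-1}$ for large $\kappa$. Markov's inequality gives
$\Pr[\mathcal G]\geq1-2\eta$. On $\mathcal G$, split $y$ into its entry $y_0$ and its part $y'$ on $V(G)$. By
$M\succeq0$ and Eq.~\eqref{eq:local},
\be y^TMy\leq2w_0y_0^2+2y'^TMy'\leq4\kappa\sum_uw_uy_u^2\leq4\eta. \label{eq:err}\ee

On the other hand, $z_u^2=g_u^2$ unless $y_u\neq0$. By the Cauchy--Schwarz inequality and $\E g_u^4=3$,
\be \E\Big[\mathbf 1_{\mathcal G}\sum_uw_uz_u^2\Big]\geq1-\sqrt{3\delta}-\sqrt{6\eta}. \ee
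Some outcome in $\mathcal G$ therefore has $\sum_uw_uz_u^2\geq1-o(1)$. By Eqs.~\eqref{eq:round} and \eqref{eq:err}, it
satisfies $z^Taz\geq1-o(1)$. The vector $z/T$ lies in the unit cube, and the form is affine in each coordinate because
$a$ has zero diagonal. Hence some sign vector has $\xi^Ta\xi\geq(1-o(1))/T^2$. All error terms depend only on $\kappa$,
and the proof is complete. \hfill\qed

\end{document}
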